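\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathrm{P}}
\newcommand\EE{\mathrm{E}}
\newcommand\HH{\mathcal{H}}
\newcommand\JJ{\mathcal{J}}
\newcommand\one{\mathbf{1}}
\newcommand\dg[1]{\mathtt{#1}}
\newcommand\too[1]{\xrightarrow{\mathtt{#1}}}
\newcommand\ce{\check\eta}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the asymptotic distribution of the cardinalities of level sets of the Takagi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the Takagi function, and let $S_{2n}$ be the set of ordinates whose level set has exactly $2n$ points. Allaart conjectured, and Jiang recently proved, that every $S_{2n}$ has positive Lebesgue measure. We show that this measure is at least $\frac1{24}(n+1)^{-8}$, and we determine the tail of the distribution: the ordinates with more than $t$ preimages have measure asymptotic to $1/(ht)$, where $h$ is an explicit conditional entropy. This suggests that $S_{2n}$ has measure $n^{-2+o(1)}$, but we prove that it does not. We also narrow the known bounds for the measure of $S_2$. The main tool is a linear recursion driven by the quaternary digits of the ordinate.
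\end{abstract}

\section{Introduction}

The Takagi function is the continuous, nowhere differentiable function
\[
T(x)=\sum_{n=0}^\infty 2^{-n}\dist(2^nx,\ZZ),\qquad 0\le x\le 1.
\]
Its range is $[0,\frac23]$ (Kahane \cite{Kahane}). Write $\lambda$ for Lebesgue measure, and put
\[
L(y):=\{x\in[0,1]:T(x)=y\},\qquad N(y):=|L(y)|,\qquad S_{2n}:=\{y:N(y)=2n\}.
\]

Buczolich \cite{Buczolich} proved that $N$ is finite almost everywhere, and Lagarias and Maddock \cite{LagMad} that $\int N=\infty$; shorter proofs are in \cite{Allaart1}. The distribution of $N$ was first studied by Allaart \cite{Allaart2}. He showed that every $S_{2n}$ is uncountable, that $\frac5{12}<\lambda(S_2)<\frac{35}{72}$, and that $\lambda(S_{2n})>0$ when $2n$ is a sum or difference of two powers of $2$. His conjecture that $\lambda(S_{2n})>0$ for all $n$ was proved in 2026 by Jiang \cite{Jiang}, by induction from $n$ to $2n$ and $2n+1$. Jiang states no rate. In his odd step, a set of measure $\varepsilon$ is shrunk by a factor $4^{-k}$, and the density estimate used there calls for $k$ of order $1/\varepsilon$.

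The present article asks how large the numbers $\lambda(S_{2n})$ are. We obtain three answers. First, if $s(n)$ denotes the number of ones in the binary expansion of $n$, then
\begin{equation}\label{eq:intro1}
\lambda(S_{2n})\ \ge\ \frac{1}{24\cdot 64^{s(n)}\,n^2}\ \ge\ \frac{1}{24(n+1)^8}\qquad\text{for every } n\in\NN.
\end{equation}
Second, the tail obeys the exact law
\begin{equation}\label{eq:intro2}
\sum_{m>n}\lambda(S_{2m})\sim\frac{1}{2hn}\qquad(n\to\infty),
\end{equation}
where $h$ is the entropy defined in \eqref{eq:h}. Third, although \eqref{eq:intro2} says that $\lambda(S_{2n})$ has order $n^{-2}$ on average, this fails term by term, even on a logarithmic scale:
\begin{equation}\label{eq:intro3}
\lambda(S_{2n})>n^{-2+1/3000}\qquad\text{for infinitely many } n.
\end{equation}
We do not determine the best exponents in \eqref{eq:intro1} and \eqref{eq:intro3}.

Section \ref{sec:prelim} fixes notation for the humps of the graph. Section \ref{sec:recursion} sets up the recursion. Like Knuth's procedure for solving $T(x)=y$ \cite{Knuth} and the set equations of \cite{Allaart2}, it follows the slopes and heights of pieces of the graph. In Section \ref{sec:two} we use estimates from \cite{Allaart2} to show that $\lambda(S_2)\le\frac5{12}+\frac1{128}$.

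Section \ref{sec:general} proves \eqref{eq:intro1} and \eqref{eq:intro3}. We keep Jiang's binary induction, but choose the digits of $y$ so that all pieces of the graph at level $y$ become identical. A first instance of such merging is the coincidence used in the proof of \cite[Theorem 5.6]{Allaart2}.

Section \ref{sec:tail} proves \eqref{eq:intro2}, in a form which also locates the ordinates with large level sets. The result is an analogue of the theorems of Kesten \cite{Kesten} and Goldie \cite{Goldie} on random linear recursions. Since our recursion is infinite-dimensional, we prove the required renewal theorem directly.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. A \emph{word} is a finite string $w$ of digits $\dg0,\dg1,\dg2,\dg3$, and $|w|$ is its length. We write $0.w$ for its value in base $4$, and
\[
f_w(\theta):=0.w+4^{-|w|}\theta,\qquad [w]:=f_w\big([0,1)\big).
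\]
For nonnegative functions $p,p'$ on words, define
\[
\|p\|:=\sum_w4^{-|w|}p(w),\qquad (p*p')(w):=\sum_{w=zz'}p(z)p'(z').
\]

On an interval $[i4^{-m},(i+1)4^{-m}]$, the sum of the first $2m$ terms of $T$ is linear. Its slope is the number of zeros minus the number of ones among the first $2m$ binary digits. When this slope is $0$, we call the interval a \emph{hump}, following \cite{Allaart2}. There is then a word $w$ of length $m$, the \emph{word of the hump}, such that
\[
T\big((i+u)4^{-m}\big)=f_w(T(u)),\qquad 0\le u\le1.
\]
The \emph{generation} of a hump is the number of humps strictly containing it, so $[0,1]$ has generation $0$. Let $B(w)$ be the number of humps with word $w$, and $q(w)$ the number of those of generation $1$. By self-similarity,
\begin{equation}\label{eq:B}
B=\sum_{g\ge0}q^{*g},\qquad B(ww')\ge B(w)B(w'),\qquad \sum_{|w|=m}4^{-m}B(w)\le1.
\end{equation}

Let $X$ be uniform on $[0,1]$, and let $\mu$ be the law of $T(X)$, that is, the occupation measure of $T$. The slopes at $X$ form a simple random walk. Hence $X$ lies almost surely in a hump $\HH_g$ of each generation $g$, and $\|q\|=1$. The word of $\HH_g$ is $\eta_g:=\xi_1\xi_2\cdots\xi_g$, where the $\xi_i$ are independent nonempty words with
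\begin{equation}\label{eq:xi}
\PP(\xi_i=z)=4^{-|z|}q(z),\qquad \PP(|\xi_i|>m)=\tbinom{2m}{m}4^{-m}\le m^{-1/2}.
\end{equation}
Thus $T(X)=0.\xi_1\xi_2\cdots$. We also use the reversed product $\ce_g:=\xi_g\cdots\xi_2\xi_1$, which has the same law as $\eta_g$. By \eqref{eq:B},
\begin{equation}\label{eq:green}
\sum_{g\ge0}\PP(\eta_g=w)=\sum_{g\ge0}\PP(\ce_g=w)=4^{-|w|}B(w).
\end{equation}

Finally, let $\tau=2|\xi_1|$ be the first time at which the binary expansion of $X$ has produced equally many zeros and ones. With $H$ denoting Shannon entropy, put
\begin{equation}\label{eq:h}
h:=\log2+H\big(\tau\mid T(X)\big).
\end{equation}
This is finite, since $H(\tau)<\infty$ by \eqref{eq:xi}.

\section{The fundamental recursion}\label{sec:recursion}

For even $k\ge0$, let $G_k(x):=T(x)+kx$. A \emph{state} is a pair $s=(k,a)$ of integers with $k\ge0$ even and $0\le a\le k$. These are exactly the pairs for which $G_k$ takes a value in $[a,a+1)$. Put
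\[
N_s(\theta):=|\{x\in[0,1]:G_k(x)=a+\theta\}|,\qquad 0\le\theta<1.
\]
We call $s$ a \emph{crossing} if $a<k$, and a \emph{peak} if $a=k>0$. The remaining state $F:=(0,0)$ is \emph{flat}, and $N_F=N$.

Given a digit $d$, put $b=4a+d$. The \emph{children} of $(k,a)$ are those of the four pairs
\begin{equation}\label{eq:children}
(k+2,\,b),\qquad(k,\,b-k-2),\qquad(k,\,b-2k-2),\qquad(k-2,\,b-3k-2)
\end{equation}
which are states. For $k=0$, the last pair is to be replaced by $(2,b)$.

A \emph{population} $v$ is a finite formal combination of states with nonnegative coefficients, and $|v|$ is the sum of the coefficients. Let $s\cdot d$ be the sum of the children of $s$. Define $v\cdot w$ by linearity, reading the digits of $w$ from left to right. We extend $N_s$ to $N_v$ linearly, and write $B_v(w)$ for the coefficient of $F$ in $v\cdot w$. The population $E:=F+(2,2)$ will occur often.

\begin{theorem}\label{thm:recursion}
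For every population $v$, word $w$ and non-dyadic $\theta\in(0,1)$,
\[
N_v(f_w(\theta))=N_{v\cdot w}(\theta).
\]
Moreover, $B_F=B$.
\end{theorem}

\begin{proof}
By the definition of $T$, for $i=0,1,2,3$ the function $4G_k((i+u)/4)$ equals, respectively,
\[
G_{k+2}(u),\qquad G_k(u)+k+2,\qquad G_k(u)+2k+2,\qquad G_{k-2}(u)+3k+2.
\]
When $k=0$, the last expression is to be read as $G_2(1-u)$. Now solve $4G_k=b+\theta$ on each quarter of $[0,1]$. Pairs which are not states give no solutions, and no solution is dyadic because $T$ is dyadic at dyadic points. This proves the identity for one digit, and the general case follows by iteration.

The members of $s\cdot w$ thus correspond to those quaternary intervals of length $4^{-|w|}$ on which $G_k-a$ takes a value in $[w]$. For $s=F$, the flat members are the humps with word $w$.
\end{proof}

The following rules are read off from \eqref{eq:children}.
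\begin{itemize}
\item[(R1)] For each digit, a crossing has exactly one crossing child and at most one other child. The other child is a peak. It occurs only if $b\ne0$ and the crossing child has second coordinate $0$.
\item[(R2)] A peak has no children if $d\neq\dg0$. Further, $(2,2)\cdot\dg0=E$, and $(k,k)\cdot\dg0=(k-2,k-2)$ for $k\ge4$.
\item[(R3)] $F\cdot\dg0=2(2,0)$, \ $F\cdot\dg1=2(2,1)$, \ $F\cdot\dg2=2E$, \ $F\cdot\dg3=0$.
\end{itemize}

Let $v^*(z)$ be the population obtained from $F$ by reading $z$ and discarding the flat states after every digit; for the empty word, $v^*(\emptyset)=F$. Suppose $z\neq\emptyset$. By induction on $|z|$, the population $v^*(z)$ is twice a population with at most one crossing and at most one peak, and the crossing has $a=0$ if both are present. Hence
\begin{equation}\label{eq:small}
|v^*(z)|\le4,\qquad q(z)\in\{0,2\}.
\end{equation}
Sorting the members of $F\cdot w$ by their last flat ancestor gives
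\begin{equation}\label{eq:last}
F\cdot w=\sum_{w=w'z}B(w')\,v^*(z).
\end{equation}

We can also sort by the first flat ancestor. Let $p_s(z)$ count the flat members of $s\cdot z$ which have no earlier flat state in their line of descent; in particular, $p_F=\one_{\{\emptyset\}}$. As $z$ varies, these members correspond to non-overlapping intervals of lengths $4^{-|z|}$. Extending linearly, we obtain
\begin{equation}\label{eq:first}
B_v=p_v*B,\qquad\|p_v\|\le|v|.
\end{equation}

The next lemma is a form of the count by truncated humps in \cite{Allaart1}.

\begin{lemma}\label{lem:count}
For almost every $y\in[0,1)$,
\begin{equation}\label{eq:count}
N(y)=2\sum_wB(w)\,\one\{y\in f_w([0,\tfrac12))\}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The nonzero values of $q^{*g}$ are at least $2^g$, so $\sum_{B(w)>0}4^{-|w|}\le\sum_g2^{-g}<\infty$. Hence almost every $y$ is non-dyadic and has only finitely many prefixes $w$ with $B(w)>0$. Read the digits of such a $y$, starting from $F$. By (R1)--(R3), the number of crossings increases to the right-hand side of \eqref{eq:count}.

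Each crossing yields a solution of $T(x)=y$, by the intermediate value theorem. Conversely, the line of descent of a solution is eventually free of flat states. From then on it contains no peaks either, by (R2), since $y$ has infinitely many nonzero digits. Distinct solutions eventually lie in distinct intervals, and so belong to distinct crossings.
\end{proof}

Let $\Theta$ be uniform on $[0,\frac12)$ and independent of $X$, and put $Y_g:=f_{\ce_g}(\Theta)$. By \eqref{eq:green} and \eqref{eq:count}, for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:bias}
\int\varphi(y)N(y)\,dy=\EE\sum_{g\ge0}\varphi(Y_g).
\end{equation}
Since $Y_{g+1}=f_{\xi_{g+1}}(Y_g)$ and $B(\xi_{g+1})\ge2$, we have almost surely
\begin{equation}\label{eq:double}
N(Y_{g+1})\ge2N(Y_g),\qquad N(Y_0)\ge2.
\end{equation}

\begin{corollary}\label{cor:weak}
We have $\lambda\{N\ge t\}\le2/t$ for all $t>0$, and $\sup_s\int_0^1N_s^{1/2}<\infty$.
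\end{corollary}

\begin{proof}
The first bound follows from \eqref{eq:bias} and \eqref{eq:double} with $\varphi=N^{-1}\one\{N\ge t\}$. For non-dyadic $\theta$, a line of descent without flat states consists of crossings, and a given state has at most one such line. Therefore
\[
N_s(\theta)\le1+\sum_{z:\,\theta\in[z]}p_s(z)N(f_z^{-1}(\theta)).
\]
Since $p_s$ is integer-valued and $\|p_s\|\le1$, we get $\int N_s^{1/2}\le1+\int N^{1/2}<\infty$.
\end{proof}

\section{Level sets with exactly two elements}\label{sec:two}

We begin with the first term of the distribution. Only the lower bound below, which is Allaart's \cite[Theorem 4.5]{Allaart2}, is used later.

\begin{theorem}\label{thm:two}
We have $\frac5{12}<\lambda(S_2)\le\frac5{12}+\frac1{128}$.
\end{theorem}

So a random ordinate in $[0,\frac23]$ has exactly two preimages with probability between $62.5\%$ and $63.7\%$. The upper bound in \cite{Allaart2} was $72.9\%$.

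\begin{proof}
Let $t_k=k/2^k$. For $k\ge3$, put $I_k=[t_k,t_{k-1})$ and $J_k=[t_k,t_k+\frac234^{-k}]$, and define $\Psi(y)=4(y-t_k)$ on $I_k$, with $\Psi(0)=0$. We quote three facts from \cite[Theorem 4.1, (5.4) and Lemma 5.3]{Allaart2}.
\begin{itemize}
\item[(a)] $S_2$ is the set of $y\in[0,\frac12)$ whose $\Psi$-orbit avoids $\bigcup_kJ_k$.
\item[(b)] The set $\Psi^{-n}(\bigcup_kJ_k)$ is the union of a disjoint family $\JJ_n$ of intervals, each mapped affinely by $\Psi^n$ onto some $J_k$. Moreover, $\sum_{n\ge0}\sum_{J\in\JJ_n}\lambda(J)=\frac1{12}$.
\item[(c)] $\lambda(I_k\setminus S_2)<2^{-k-1}$ for $k\ge4$.
\end{itemize}
We have $\Psi(J_k)=[0,r_k]$ with $r_k=\frac234^{1-k}$. If $r_k\in I_j$, then by (c) the proportion of $[0,r_k]$ outside $S_2$ is at most $2^{-j}/r_k$. For $r_3=\frac1{24}\in I_8$ and $r_4=\frac1{96}\in I_{10}$, this equals $\frac3{32}$. For $k\ge5$ we have $j\ge13$, and it is at most $1/j<\frac3{32}$.

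Thus, for $J\in\JJ_n$, the set $\{y\in J:\Psi^{n+1}(y)\in S_2\}$ has measure at least $\frac{29}{32}\lambda(J)$. These sets miss $S_2$. They are pairwise disjoint, because $n$ is the time of the last visit of the orbit to $\bigcup_kJ_k$. Hence $\lambda(S_2)\le\frac12-\frac{29}{32}\cdot\frac1{12}=\frac5{12}+\frac1{128}$.
\end{proof}

\section{General finite cardinalities}\label{sec:general}

Define words $W_n$ by
\[
W_1=\dg{13333},\qquad W_{2n}=\dg2\,W_n,\qquad W_{2n+1}=\dg{1320}\,W_n\qquad(n\in\NN).
\]
Then $|W_n|=2+\lfloor\log_2n\rfloor+3s(n)$. The next theorem shows that, for every $n$, the function $N$ contains an exact copy of its restriction to $[\frac14,\frac12]$, multiplied by $n$.

\begin{theorem}\label{thm:lower}
For every $n\in\NN$ and every non-dyadic $\theta\in(0,1)$,
\begin{equation}\label{eq:copy}
N\big(f_{W_n}(\theta)\big)=n\,N\Big(\frac{1+\theta}4\Big).
\end{equation}
Consequently,
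\[
\lambda(S_{2n})\ge\frac1{24\cdot64^{s(n)}\,n^2}\ge\frac1{24(n+1)^8}.
\]
\end{theorem}

The theorem rests on a short computation.

\begin{lemma}\label{lem:merge}
We have $(2,1)\cdot\dg{20}=E+(4,0)$, and for every $n\in\NN$,
\[
F\cdot W_n=E\cdot W_n=2n\,(2,1),\qquad(4,0)\cdot W_n=(6,2)\cdot W_n=(2,1).
\]
\end{lemma}

\begin{proof}
Let $s$ be either $(4,0)$ or $(6,2)$. From \eqref{eq:children} we obtain the following transitions, in which all children are listed:
\begin{gather*}
E\too2 2E,\qquad E\too1 2(2,1),\qquad(2,1)\too3(2,1),\\
(2,1)\too2(2,0)+(2,2)\too0(4,0)+E,\\
s\too2(6,2),\qquad s\too1(6,1)\too3(8,7),\\
(8,7)\too2(6,4)\too0(6,2),\qquad(8,7)\too3(6,5)\too3(4,3)\too3(2,1).
\end{gather*}
Thus both $\dg2$ and $\dg{1320}$ send $s$ to $(6,2)$, and $W_1$ sends $s$ to $(2,1)$. This gives $s\cdot W_n=(2,1)$ for all $n$. Next,
\[
E\cdot W_1=2(2,1),\qquad E\cdot\dg2=2E,\qquad E\cdot\dg{1320}=2E+2(4,0),
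\]
so $E\cdot W_n=2n(2,1)$ by induction. Finally, $F\cdot W_n=E\cdot W_n$ by (R2), since $W_n$ begins with a nonzero digit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $F\cdot\dg1=2(2,1)$, Theorem \ref{thm:recursion} and Lemma \ref{lem:merge} show that both sides of \eqref{eq:copy} equal $2nN_{(2,1)}(\theta)$. As $S_2\subset[0,\frac12)$ and $\lambda(S_2)>\frac5{12}$, we have $\lambda(S_2\cap[\frac14,\frac12))>\frac16$. Hence $N_{(2,1)}=1$ on a set of measure at least $\frac23$. It follows that, for any word $w$,
\begin{equation}\label{eq:twothirds}
F\cdot w=2n(2,1)\quad\Longrightarrow\quad\lambda(S_{2n}\cap[w])\ge\tfrac23\,4^{-|w|}.
\end{equation}
Now take $w=W_n$, and note that $2^{s(n)}\le n+1$.
\end{proof}

The same merging can be repeated. This concentrates measure on a very sparse set of products.

\begin{theorem}\label{thm:spikes}
Let $\delta=1/3000$. Then $\limsup_{n\to\infty}n^{2-\delta}\lambda(S_{2n})=\infty$.
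\end{theorem}

\begin{proof}
For $i\ge1$, let $V_i:=\dg{20}\,W_{2^{i-1}}$. This word has length $i+6$, no $V_i$ is a prefix of another, and Lemma \ref{lem:merge} gives $(2,1)\cdot V_i=(2^i+1)(2,1)$. Since $2^\delta-1<4^{-6}$,
\[
\sum_{i=1}^\infty4^{-|V_i|}(2^i+1)^{2-\delta}>4^{-6}\sum_{i=1}^\infty2^{-i\delta}=\frac{4^{-6}}{2^\delta-1}>1.
\]
Choose $M$ so that the sum $\Lambda$ of the first $M$ terms on the left exceeds $1$.

For fixed $l$, the intervals $[\dg1V_{i_1}\cdots V_{i_l}]$ with $1\le i_1,\dots,i_l\le M$ are disjoint. To each of them \eqref{eq:twothirds} applies, with $n=\prod_j(2^{i_j}+1)$. If $\mathcal N_l$ is the set of these products, then
\[
\sum_{n\in\mathcal N_l}n^{2-\delta}\lambda(S_{2n})\ge\tfrac16\Lambda^l.
\]
But $\mathcal N_l$ has at most $(l+1)^M$ elements, all at least $3^l$. Let $l\to\infty$.
\end{proof}

\section{Large finite cardinalities}\label{sec:tail}

We now determine the tail of the distribution of $N$.

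\begin{theorem}\label{thm:tail}
For every interval $J$,
\[
\lim_{t\to\infty}t\,\lambda\{y\in J:N(y)>t\}=\frac{\mu(J)}{h}.
\]
\end{theorem}

In particular, $\int N^p<\infty$ for $p>0$ exactly when $p<1$. The theorem also says that a random ordinate, conditioned on having a large level set, is asymptotically distributed according to the occupation measure.

\begin{corollary}
As $n\to\infty$, we have $\lambda(S_{2n})=o(1/n)$ and
\[
\sum_{m>n,\ m\text{ even}}\lambda(S_{2m})\sim\frac1{3hn},\qquad
\sum_{m>n,\ m\text{ odd}}\lambda(S_{2m})\sim\frac1{6hn}.
\]
\end{corollary}

\begin{proof}
Since $B(w)$ is even for $w\ne\emptyset$, \eqref{eq:count} shows that $N/2$ is odd almost everywhere on $[0,\frac12)$ and even almost everywhere on $[\frac12,1)$. By (R1)--(R3), the words $z$ with $q(z)>0$ and $0.z\ge\frac12$ are $\dg2,\dg{20},\dg{200},\dots$. Hence $\mu([\frac12,1))=2\sum_{j\ge1}4^{-j}=\frac23$. Now apply Theorem \ref{thm:tail} to these two intervals. The first assertion follows by subtracting consecutive tails.
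\end{proof}

By \eqref{eq:bias}, Theorem \ref{thm:tail} amounts to a renewal theorem for the sequence $\log N(Y_g)$. We first compare this sequence with $\log B(\ce_g)$ and compute its mean increment. We then prove the renewal theorem.

\subsection{Multiplicities of humps}

The first lemma belongs to the potential theory of Markov chains; see Hunt \cite{Hunt}. We include the proof in the form needed here.

\begin{lemma}\label{lem:martin}
Let $p,p'\ge0$ be functions on words with $\|p\|,\|p'\|<\infty$, and let $R>0$.

(i) The ratio $(B*p)(\ce_g)/B(\ce_g)$ converges almost surely in $[0,\infty]$.

(ii) If $A=\{w:(B*p)(w)\ge R\,(B*p')(w)\}$, then
\[
\sum_z4^{-|z|}p'(z)\,\PP(\ce_gz\in A\text{ for some }g\ge0)\le\|p\|/R.
\]

(iii) Each of $\sup_g(B*p)(\ce_g)/B(\ce_g)$ and $\sup_g(p*B)(\eta_g)/B(\eta_g)$ exceeds $R$ with probability at most $\|p\|/R$.
\end{lemma}

\begin{proof}
(i) Fix $M$, and run the sequence $(\ce_g)$ backward from its last term of length at most $M$. Given that this term is $w$, a factorization $w=z_g\cdots z_1$ into the words $\xi_i$ has probability $\prod_i q(z_i)/B(w)$. The backward sequence is therefore a Markov chain. It moves from $w=zw'$ to $w'$ with probability $q(z)B(w')/B(w)$, and stops at $\emptyset$.

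Since $B*p\ge q*(B*p)$, the ratio $(B*p)/B$ is a nonnegative supermartingale along this chain. Its expected number of upcrossings of $[r,r']$ is at most $r/(r'-r)$, whatever $M$ is. Letting $M\to\infty$ gives convergence.

(ii) Let $A_0\subset A$ be finite, and let $e(w):=\PP(\ce_gw\notin A_0\text{ for all }g\ge1)$. Decomposing according to the last visit to $A_0$, and using \eqref{eq:green}, we get
\[
\sum_z4^{-|z|}p'(z)\,\PP(\ce_gz\in A_0\text{ for some }g\geq 0)=\sum_{w\in A_0}4^{-|w|}(B*p')(w)\,e(w).
\]
The right side is at most $1/R$ times the same sum for $p$. By the same identity, that sum is at most $\|p\|$. Now let $A_0$ increase to $A$.

(iii) Take $p'=\one_{\{\emptyset\}}$ in (ii). The statement for $\eta_g$ follows by the same argument with left and right interchanged.
\end{proof}

Let $w^{(j)}$ be the word $w$ with its last $j$ digits removed. Put
\[
R_{g,j}:=B(\ce_g^{(j)})/B(\ce_g),
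\]
with $R_{g,j}=0$ if $j>|\ce_g|$. Apply Lemma \ref{lem:martin} with $p$ the indicator of the words of length $j$. It shows that, almost surely, $R_{g,j}$ converges as $g\to\infty$, and $R_j^*:=\sup_gR_{g,j}$ is finite. For words with $B(w)>0$, put $\rho(w):=|F\cdot w|/B(w)\ge1$.

\begin{lemma}\label{lem:compare}
Almost surely, $\sup_g\rho(\ce_g)<\infty$, and $N(Y_g)/B(\ce_g)$ converges to a finite positive limit.
\end{lemma}

\begin{proof}
We first show that $R_j^*\le j^{-3}$ for all large $j$, almost surely. Let $z_j$ consist of the last $j$ digits of the left-infinite string $\cdots\xi_2\xi_1$. Let $A_j$ be the set of words of length $j$ which have a suffix $z$ with $B(z)\ge j^6$. By the last inequality of \eqref{eq:B}, $\|\one_{A_j}\|\le(j+1)j^{-6}$. Lemma \ref{lem:martin}(iii) and the Borel--Cantelli lemma now show that, almost surely,
\[
\sup_g\frac{(B*\one_{A_j})(\ce_g)}{B(\ce_g)}\le j^{-3}\qquad\text{for all large }j.
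\]
The left side equals $R_j^*$ whenever $z_j\in A_j$. By \eqref{eq:xi}, almost surely $|\xi_g|\le g^3$ for all large $g$, so that $|\ce_g|\le g^4$ for all large $g$. Since $B(\ce_g)\ge2^g$, the suffix $\ce_g$ with $g=\lfloor j^{1/4}\rfloor$ shows that $z_j\in A_j$ for all large $j$. This proves the claim.

By \eqref{eq:small}, \eqref{eq:last} and Theorem \ref{thm:recursion},
\[
\rho(\ce_g)\le4\sum_{j\ge0}R_j^*<\infty,\qquad
\frac{N(Y_g)}{B(\ce_g)}=\sum_{j\ge0}R_{g,j}\,N_{v^*(z_j)}(\Theta).
\]
The last series is dominated by $\sum_jR_j^*N_{v^*(z_j)}(\Theta)$. By Corollary \ref{cor:weak}, the square root of this sum has conditional expectation, given $X$, at most a constant times $\sum_j(R_j^*)^{1/2}<\infty$. So we may let $g\to\infty$ term by term. The limit is positive, because the term $j=0$ equals $N(\Theta)\ge2$.
\end{proof}

For $g\ge1$, define the increments
\[
\Delta_g:=\log B(\xi_g\cdots\xi_1)-\log B(\xi_g\cdots\xi_2)=-\log R_{g,|\xi_1|}\ \ge\ \log2,
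\]
and let $\Delta:=\lim_g\Delta_g$ and $\Delta^*:=\sup_g\Delta_g$. The proof of the next lemma adapts the maximal inequality of Chung \cite{Chung}, and an entropy computation of the kind used by Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{lem:entropy}
We have $\EE\Delta^*<\infty$ and $\EE\Delta=h$.
\end{lemma}

\begin{proof}
Let $p'$ be the restriction of $q$ to the words of length $m$. On the event $|\xi_1|=m$, we have $(B*p')(\ce_g)=2B(\xi_g\cdots\xi_2)$ by \eqref{eq:small}. Lemma \ref{lem:martin}(ii), with $p=\one_{\{\emptyset\}}$ and $R=e^u/2$, therefore gives $\PP(|\xi_1|=m,\ \Delta^*>u)\le2e^{-u}$. Thus
\[
\PP(\Delta^*>u)\le2Me^{-u}+M^{-1/2}\qquad\text{for every }M\in\NN.
\]
Taking $M=\lceil e^{u/2}\rceil$ shows that $\EE\Delta^*<\infty$. It follows that
\begin{equation}\label{eq:cesaro}
\frac1g\,\EE\log B(\eta_g)=\frac1g\sum_{i=1}^g\EE\Delta_i\to\EE\Delta.
\end{equation}

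Write $Y=T(X)$. Together, $Y$ and $\tau$ determine $\xi_1$, and the two first-generation humps with this word remain equally likely. Hence $H(\HH_1\mid Y)=h$. The relative position of $X$ in $\HH_g$ is uniform and independent of $\HH_g$. By the chain rule, this gives $H(\HH_g\mid Y)=gh$. It also gives
\[
H(\HH_g\mid Y,|\eta_g|)=H(\HH_g\mid\eta_g)=\EE\log q^{*g}(\eta_g).
\]
Consequently,
\[
0\le gh-\EE\log q^{*g}(\eta_g)\le H(|\eta_g|)\le\log2+2\,\EE\log|\eta_g|.
\]
On the other hand, by \eqref{eq:B},
\[
\EE\frac{B(\eta_g)}{q^{*g}(\eta_g)\,|\eta_g|^2}\le\sum_{w\ne\emptyset}\frac{4^{-|w|}B(w)}{|w|^2}<2,
\]
so Jensen's inequality yields
\[
0\le\EE\log B(\eta_g)-\EE\log q^{*g}(\eta_g)\le\log2+2\,\EE\log|\eta_g|.
\]
Finally, $\EE\log|\eta_g|\le4\log\big(g\,\EE|\xi_1|^{1/4}\big)=O(\log g)$. Therefore $\EE\log B(\eta_g)=gh+O(\log g)$, and \eqref{eq:cesaro} gives $\EE\Delta=h$.
\end{proof}

\subsection{The renewal theorem}

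Write $\dg2^r$ for the digit $\dg2$ repeated $r$ times. Such a block almost erases the past, and plays the role of Kaijser's condition \cite{Kaijser} in the theory of filters.

\begin{lemma}\label{lem:marker}
For each $a\in\{1,2,6\}$ there are a word $\zeta$ and a constant $K$ with the following property. If $r\ge1$, $\omega=\dg2^r\zeta\dg2^r$ and $B(\gamma)>0$, then
\[
F\cdot\gamma\omega=4^rB(\gamma)(aE+e)
\]
for some population $e$ with $|e|\le K2^{-r}\rho(\gamma)$.
\end{lemma}

\begin{proof}
Take $\zeta=\emptyset$, $\dg2$ and $W_3\dg{20}$, respectively. Then $B_E(\zeta)=a$, by Lemma \ref{lem:merge} in the last case. By (R1)--(R3), if $F$ has coefficient $c$ in a population $v$, then
\[
v\cdot\dg2^r=2^rc\,E+v',\qquad|v'|\le2|v|.
\]
Thus $F\cdot\gamma\dg2^r\zeta=2^rB(\gamma)\,E\cdot\zeta+v''$, where $|v''|\le2\cdot4^{|\zeta|}|F\cdot\gamma|$. Reading $\dg2^r$ once more produces $4^rB(\gamma)aE$, together with a population of size $O(2^r|F\cdot\gamma|)$.
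\end{proof}

Call a real sequence $(x_g)$ \emph{separated} if $x_{g+1}-x_g\ge\log2$ for all $g$. If $B(\alpha)>0$, then $\log B(\alpha\eta_g)$ and $\log B(\ce_g\alpha)$ are separated, by \eqref{eq:B}. So is $\log N(Y_g)$, by \eqref{eq:double}.

Below, $\psi$ is a Lipschitz function with compact support. There is a constant $C$, depending only on $\psi$, such that for all $t$ and all separated sequences,
\begin{equation}\label{eq:sep}
\begin{gathered}
\sum_g|\psi(x_g-t)|\le C,\\
\sum_g|\psi(x_g-t)-\psi(x_g'-t)|\le C\min\Big\{1,\ \sup_g|x_g-x'_g|\Big\}.
\end{gathered}
\end{equation}
Any fixed term vanishes for large $t$. So in the upper limit as $t\to\infty$, the supremum may be replaced by $\limsup_g$.

\begin{proposition}\label{prop:renewal}
Let $x_g$ and $V_g$ be random variables determined by $\Theta,\xi_1,\xi_2,\dots$. Suppose that $(x_g)$ is separated and that $x_g-\log B(\ce_g)$ converges almost surely to a finite limit $Z$. Suppose also that the $V_g$ are uniformly bounded and converge almost surely to $V$. Fix a word $z$, and let $\chi(w)$ be the indicator that $w$ begins with $z$. Then
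\begin{equation}\label{eq:renewal}
\lim_{t\to\infty}\EE\sum_gV_g\,\chi(\ce_g)\,\psi(x_g-t)=\frac1h\,\mu([z])\,\EE V\int\psi.
\end{equation}
\end{proposition}

\begin{proof}
We follow the outline of Feller's proof of the classical renewal theorem \cite[Ch.~XI]{Feller}: limits of translates are shown to be uniform by an argument of Choquet--Deny type, and the constant is identified afterwards.

For words $\alpha,\beta$ with $B(\alpha),B(\beta)>0$, put
\[
U_{\alpha,\beta}(t):=\EE\sum_{g\ge0}\psi\big(\log B(\alpha\eta_g\beta)-t\big).
\]
Since $B(w)\le B(w\beta)$, \eqref{eq:green} shows that for every function $\varphi\ge0$ on words,
\begin{equation}\label{eq:dom}
\EE\sum_g\varphi(\eta_g\beta)\le4^{|\beta|}\,\EE\sum_g\varphi(\eta_g).
\end{equation}
By \eqref{eq:sep} and \eqref{eq:dom}, the functions $U_{\alpha,\beta}$ are bounded and Lipschitz, uniformly in $\alpha$.

Start from any sequence tending to infinity. By vague compactness and a diagonal argument, it has a subsequence $(t_n)$ along which
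\[
u_{\alpha,\beta}(x):=\lim_nU_{\alpha,\beta}(t_n+x)=\int\psi(y-x)\,\nu_{\alpha,\beta}(dy)
\]
exists for all $\alpha,\beta,\psi,x$, where the $\nu_{\alpha,\beta}$ are locally finite measures. It suffices to prove \eqref{eq:renewal} along $(t_n)$.

\medskip
\noindent{\bf Claim 1.} We have $\nu_{\alpha,\beta}=c_\beta\lambda$, with $c_\beta$ independent of $\alpha$.

\medskip
Fix $\beta$ and $\psi$, and write $u_\alpha=u_{\alpha,\beta}$. Conditioning on $\xi_1$ gives $u_\alpha=\EE u_{\alpha\xi_1}$. Hence $M_i:=u_{\alpha\eta_i}(x)$ is a bounded martingale with mean $u_\alpha(x)$. If $B(\omega)>0$, choose $l$ with $\PP(\eta_l=\omega)>0$. Then
\[
\PP(\eta_l=\omega)\,\EE|u_{\alpha\eta_i\omega}(x)-M_i|\le\EE|M_{i+l}-M_i|\to0,
\]
and so
\begin{equation}\label{eq:insert}
u_\alpha(x)=\lim_{i\to\infty}\EE\,u_{\alpha\eta_i\omega}(x).
\end{equation}

Now let $a,r,\omega,\gamma,e$ be as in Lemma \ref{lem:marker}; note that $B(\omega)>0$. Put $\ell(\gamma):=\log(4^rB(\gamma)/2)$. We have
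\[
B(\gamma\omega w)=4^rB(\gamma)\big(aB_E(w)+B_e(w)\big),\qquad B(\dg2w)=2B_E(w)\ge2B(w).
\]
Thus, whenever $B(w)>0$,
\[
0\le\log B(\gamma\omega w)-\log B(\dg2w)-\ell(\gamma)-\log a\le B_e(w)/B(w).
\]
By \eqref{eq:first} and Lemma \ref{lem:martin}(iii), $\sup_gB_e(\eta_g)/B(\eta_g)\le|e|^{1/2}$ outside an event of probability at most $|e|^{1/2}$. From \eqref{eq:sep} and \eqref{eq:dom} we conclude that
\[
\big|u_{\gamma\omega}(x+\log a)-u_{\dg2}(x-\ell(\gamma))\big|\le C'\min\big\{1,\ (2^{-r}\rho(\gamma))^{1/2}\big\},
\]
where $C'$ does not depend on $\gamma$ or $r$.

Take $\gamma=\alpha\eta_i$. The variables $\rho(\eta_i)$ are tight by Lemma \ref{lem:compare}. So are the $\rho(\alpha\eta_i)$, as one sees by conditioning on an event $\eta_l=\alpha$ of positive probability. Together with \eqref{eq:insert}, this gives
\begin{equation}\label{eq:forget}
\lim_{r\to\infty}\limsup_{i\to\infty}\big|u_\alpha(x+\log a)-\EE\,u_{\dg2}(x-\ell(\alpha\eta_i))\big|=0.
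\end{equation}
The expectation here does not depend on $a$. Comparing $a=1,2,6$, we see that the continuous function $u_\alpha$ has periods $\log2$ and $\log6$, and is therefore constant. In particular $u_{\dg2}$ is constant, and then \eqref{eq:forget} shows that $u_\alpha=u_{\dg2}$. As $\psi$ was arbitrary, Claim 1 follows.

\medskip
\noindent{\bf Claim 2.} Along $(t_n)$, \eqref{eq:renewal} holds with $c:=c_\emptyset$ in place of $1/h$.

\medskip
Consider first the special case in which $x_g=\log B(\ce_g)+Z$ and $V_g=V$, where $Z$ and $V$ depend only on $\Theta,\xi_1,\dots,\xi_i$. Condition on these variables, and put $\beta=\ce_i$. For $g\ge i+|z|$, the word $\ce_g$ is then distributed as $\alpha\,\eta'_{g-i-|z|}\,\beta$. Here $\alpha$ is a copy of $\eta_{|z|}$, and $(\eta'_g)$ is an independent copy of $(\eta_g)$. Since $|\alpha|\ge|z|$, we have $\EE\chi(\alpha)=\mu([z])$.

The conditional expectation of the sum in \eqref{eq:renewal} is therefore
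\[
V\,\EE_\alpha\big[\chi(\alpha)\,U_{\alpha,\beta}(t_n-Z)\big]+o(1)\ \to\ V\mu([z])\,c_\beta\int\psi.
\]
These conditional expectations are uniformly bounded, by \eqref{eq:sep}. So in the special case the limit in \eqref{eq:renewal} equals
\begin{equation}\label{eq:special}
\mu([z])\,\EE[Vc_{\ce_i}]\int\psi.
\end{equation}
The choice $V=1$, $Z=0$, $z=\emptyset$ shows that $\EE c_{\ce_i}=c$.

In general, approximate $Z$ and $V$ in probability by variables $Z'$ and $V'$ of the special kind, keeping $V'$ bounded by the same constant as $V$. By \eqref{eq:sep} and Fatou's lemma, the upper limit of the resulting error is at most a constant times
\[
\EE\min\{1,|Z-Z'|\}+\EE|V-V'|.
\]
This proves Claim 2 when $V_g\equiv1$.

Apply that case to $x_g=\log B(\ce_g\beta)$, with $z=\emptyset$. This is allowed. Indeed, for each $l$ the difference $\log B(\xi_g\cdots\xi_1)-\log B(\xi_g\cdots\xi_{l+1})$ converges to a sum of $l$ variables distributed as $\Delta$. That sum is finite, and we may condition on $\ce_l=\beta$. We obtain $c_\beta=c$ for every $\beta$. Now \eqref{eq:special} and the same approximation prove Claim 2 in general.

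\medskip
\noindent{\bf Claim 3.} We have $c=1/h$.

\medskip
Take $\psi\ge0$ with $\int\psi=1$, and put $\bar\psi(x)=\int_x^\infty\psi$. Let $x_g=\log B(\ce_g)$. Then $x_0=0$, and $x_g-\Delta_g$ has the same law as $x_{g-1}$. Telescoping gives
\begin{align*}
\bar\psi(-t_n)&=\sum_{g\ge1}\EE\big[\bar\psi(x_g-\Delta_g-t_n)-\bar\psi(x_g-t_n)\big]\\
&=\int_0^\infty\EE\sum_{g\ge1}\one\{\Delta_g>u\}\,\psi(x_g-u-t_n)\,du.
\end{align*}
The integrand is at most $C\,\PP(\Delta^*>u)$, which is integrable by Lemma \ref{lem:entropy}. By Claim 2, it tends to $c\,\PP(\Delta>u)$ whenever $\PP(\Delta=u)=0$. Hence $1=c\,\EE\Delta=ch$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
First let $J=[z]$. For $g\ge|z|$, we have $Y_g\in J$ if and only if $\ce_g$ begins with $z$. By Lemma \ref{lem:compare}, Proposition \ref{prop:renewal} applies to $x_g=\log N(Y_g)$ and $V_g=1$. In view of \eqref{eq:bias}, it gives
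\[
\lim_{t\to\infty}\int_{J\cap\{N>0\}}N(y)\,\psi\big(\log N(y)-t\big)\,dy=\frac{\mu(J)}h\int\psi.
\]
So the image of the measure $\one_JN\,dy$ under $\log N-t$ converges vaguely to $h^{-1}\mu(J)\lambda$. By \eqref{eq:bias} and \eqref{eq:double}, this image gives mass at most $2$ to each interval of length $1$. The limit relation therefore extends to $\psi(x)=e^{-x}\one\{x>0\}$, for which it reads
\[
e^t\,\lambda\{y\in J:N(y)>e^t\}\to\mu(J)/h.
\]
Finally, $\mu$ has no atoms, since every level set has Hausdorff dimension at most $\frac12$ \cite{deAmo}. A general interval can thus be approximated from inside and outside by finite unions of intervals $[z]$.
\end{proof}

\begin{remark}
Theorems \ref{thm:lower}, \ref{thm:spikes} and \ref{thm:tail} together give
\[
-8\le\liminf_{n\to\infty}\frac{\log\lambda(S_{2n})}{\log n}\le-2<-2+\frac1{3000}\le\limsup_{n\to\infty}\frac{\log\lambda(S_{2n})}{\log n}\le-1.
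\]
So the individual measures follow no single power law. The exact values of the two limits remain open. To raise the lower bound for the upper limit toward $-1$ by the method of Theorem \ref{thm:spikes}, one would need to know that crossings merge along typical digit strings, and not only along the special words used there.
\end{remark}

\end{document}
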